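# A short proof that Dynkin quiver flag varieties have no odd cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maksimau proved that the variety $X$ of flags of subrepresentations of a representation of a Dynkin quiver has no odd cohomology over any ring. We give a short direct proof of a stronger statement: restriction from the integral cohomology of the ambient product of ordinary flag varieties to that of $X$ is split surjective. The proof treats all representations at once, using Cramer's rule and the closure of the graph of one rational map. For quiver Grassmannians, the surjectivity answers a question of Cerulli Irelli, Esposito, Fang and Fourier.

## 1. Introduction

Let $Q$ be a finite quiver. Let $M$ be a finite-dimensional complex representation of $Q$, with underlying space $V=\bigoplus_i V(i)$ graded by the vertices. Fix dimension vectors $\mathbf v_1\le\dots\le\mathbf v_d=\underline{\dim}\,V$, and let $Y$ be the variety of flags of graded subspaces
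$$F=(F^1\subseteq\dots\subseteq F^d=V),\qquad \underline{\dim}\,F^r=\mathbf v_r .$$
It is a product of ordinary partial flag varieties, one for each vertex. The *quiver flag variety* $X\subseteq Y$ is the closed subvariety on which every $F^r$ is a subrepresentation of $M$. It may be singular and reducible. For $d=2$ it is a quiver Grassmannian.

**Theorem 1.** *Let $Q$ be a Dynkin quiver (type $A$, $D$ or $E$), with $M$ and the flag type arbitrary. Then the restriction map*
$$H^*(Y;\mathbb Z)\longrightarrow H^*(X;\mathbb Z)$$
*is a split surjection of graded abelian groups. Consequently $H^{\mathrm{odd}}(X;\mathbf k)=0$ for every ring $\mathbf k$.*

### Previous results

The vanishing statement is the main theorem of Maksimau [Ma, Theorem 1.3]. It extends the result of Cerulli Irelli, Esposito, Franzen and Reineke [CEFR] for quiver Grassmannians. We know of three earlier approaches for flags.

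- **Maksimau** [Ma] realizes $X$ as a Grassmannian of submodules over an algebra of global dimension at most two, and proves several Ext-vanishing lemmas for that algebra. These give a stratification by vector bundles, which reduces the problem to indecomposable $M$. For such $M$ he proves smoothness, decomposes the diagonal by a Chern class computation, and applies a theorem of Ellingsrud and Strømme. He also obtains affine pavings in types $A$ and $D$.
- **Zhou** [Zh] obtains affine pavings in all Dynkin types. He uses the same homological framework, together with Auslander–Reiten theory and a case analysis in type $E$.
- **McNamara** [Mc] deduces the case of complete flags and field coefficients from the polynomial quasi-heredity of KLR algebras.

Surjectivity of restriction was known for quiver Grassmannians of rigid representations [CEFR] and for quiver Grassmannians of type $A$ [CEFF]. In [CEFF] it is an equivalent form of the surjectivity of a specialization map, and the authors ask whether this surjectivity holds for all Dynkin quivers. In degree zero it amounts to connectedness, which for Dynkin quiver Grassmannians appears in [LW].

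### What is new

The proof of Theorem 1 occupies Sections 2 and 3. It needs no auxiliary algebra, no stratification of $X$, no reduction to indecomposables, no smoothness result for $X$, no characteristic classes and no distinction between Dynkin types. It also gives more than the vanishing: the ring $H^*(X;\mathbb Z)$ is a quotient of $H^*(Y;\mathbb Z)$, so it is generated by tautological classes. This answers the question of [CEFF] for Dynkin quivers.

The idea is as follows. The variety $X$ is one fibre of a family whose total space is a vector bundle over $Y$. A rational change of basis moves the general fibre into a small neighbourhood of $X$. Pulling back along this rational map extends every cohomology class of $X$ to the total space, and hence to $Y$.

Several ingredients are classical. The vector bundle is the incidence variety used by Lusztig and Schofield. Contracting a block triangular matrix to its diagonal part is standard. So is using the closure of a graph as a correspondence, for example in the study of retract rational varieties [Sch, §2]. The new point is Lemma 2, in which one rescaling both clears denominators and contracts.

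Section 4, which is not needed for Theorem 1, gives short proofs of the two other theorems in the introduction of [Ma]. We do not reprove Zhou's pavings in type $E$.

### Standard facts

For graded spaces $A,A'$ put
$$C^0(A,A')=\bigoplus_{i}\operatorname{Hom}(A(i),A'(i)),\qquad C^1(A,A')=\bigoplus_{i\to j}\operatorname{Hom}(A(i),A'(j)),$$
the second sum being over the arrows of $Q$. Elements of $C^0$ and $C^1$ are composed arrow by arrow. A representation on $A$ is an element of $C^1(A,A)$. We use the following textbook facts.

**(F1)** For representations $(A,z)$ and $(A',z')$, the cokernel of
$$C^0(A,A')\to C^1(A,A'),\qquad \varphi\mapsto z'\varphi-\varphi z,$$
is $\operatorname{Ext}^1((A,z),(A',z'))$ [CB, §1].

**(F2)** Every representation of a Dynkin quiver can be written as
$$M=M_1\oplus\dots\oplus M_m,\qquad \operatorname{Ext}^1(M_a,M_b)=0\ \text{ for } a\le b. \tag{$*$}$$
Indeed, every indecomposable has the form $\tau^{-k}P$, where $P$ is an indecomposable projective and $\tau$ is the Auslander–Reiten translation [ASS, Ch. VII–VIII]. Order the summands by increasing $k$. For two summands with $k\le l$ we have $\operatorname{Ext}^1(\tau^{-k}P,\tau^{-l}P')\cong\operatorname{Ext}^1(P,\tau^{-(l-k)}P')=0$.

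**(F3)** A closed subvariety of $Y$ is compact and triangulable, so it is a retract of an open neighbourhood in $Y$ ([Hi], [Ha, Theorem A.7]).

**(F4)** An open subset $Z$ of an irreducible complex variety has a fundamental class $[Z]$ in Borel–Moore homology. If $Z$ is smooth, cap product with $[Z]$ is an isomorphism from cohomology to Borel–Moore homology. Fundamental classes, cap products and proper pushforward commute with restriction to open subsets ([Fu, §19.1], [CG, §2.6]).

Topological terms refer to the classical topology unless we say "Zariski". Cohomology has integer coefficients unless others are shown.

## 2. A rational change of basis

Let $E=C^1(V,V)$ be the space of all representations on $V$. The group $G=\prod_i GL(V(i))$ acts on $E$ by conjugation. Let $x\in E$ be the point given by $M$.

**Lemma 2.** *Suppose that $M$ satisfies $(*)$. Let $B\subseteq E$ be bounded and let $\Omega$ be a neighbourhood of $x$. Then there are a Zariski open set $U\subseteq E$ containing $x$ and a morphism $g:U\to G$ such that $g(x)\in\operatorname{Aut}(M)$ and*
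$$g(y)\,y\,g(y)^{-1}\in\Omega\qquad\text{for all } y\in U\cap B .$$

*Proof.* Write $M_a=(V_a,x_a)$ and let $\iota_a:V_a\to V$ be the inclusion.

*Step 1: triangularize.* We construct rational functions of $y\in E$, regular at $x$,
$$u_a(y)\in C^0(V_a,V),\qquad s_{ba}(y)\in C^1(V_a,V_b)\quad(b<a),$$
such that $u_a(x)=\iota_a$, $s_{ba}(x)=0$ and
$$y\,u_a-u_a\,x_a-\sum_{b<a}u_b\,s_{ba}=0. \tag{1}$$

Suppose the $u_b$ with $b<a$ have been found. Then (1) is a system of linear equations in the entries of $u_a$ and the $s_{ba}$, and its coefficients are regular at $x$. At $y=x$ it has the solution $u_a=\iota_a$, $s_{ba}=0$.

At $y=x$, the left side of (1) is a surjective linear map from the space of unknowns to $C^1(V_a,V)=\bigoplus_b C^1(V_a,V_b)$. The summands with $b<a$ are reached by varying $s_{ba}$. Those with $b\ge a$ are reached by varying the $V_b$-component of $u_a$, by $(*)$ and (F1).

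So the system has full row rank at $x$. Choose a maximal minor that is nonzero at $x$. Fix the unknowns outside this minor at their values in the solution above, and solve for the others by Cramer's rule. The resulting solution is regular at $x$ and has the required value there.

*Step 2: rescale.* Choose a polynomial $D$ on $E$ with $D(x)=1$ such that every $D\,s_{ba}$ is polynomial. For $\varepsilon>0$ define $u(y)\in C^0(V,V)$ by
$$u|_{V_a}=(\varepsilon D)^{a-1}u_a .$$
Then $u(x)$ acts on $M_a$ by the scalar $\varepsilon^{a-1}$, so $u(x)\in\operatorname{Aut}(M)$. Let $U$ be the Zariski open neighbourhood of $x$ on which $u$ is regular and invertible, and put $g=u^{-1}$. Multiplying (1) by $(\varepsilon D)^{a-1}$ gives, on $U$,
$$g(y)\,y\,g(y)^{-1}=x+\sum_{b<a}\varepsilon^{a-b}\,D(y)^{a-b}\,s_{ba}(y), \tag{2}$$
where $s_{ba}$ is viewed as a block of an element of $E$.

Since $a-b\ge1$, each $D^{a-b}s_{ba}$ is polynomial, and therefore bounded on $B$. For small $\varepsilon$, the right side of (2) thus lies in $\Omega$ for all $y\in B$. ∎

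## 3. Proof of Theorem 1

We use only that $M$ satisfies $(*)$, which holds by (F2). We may assume $X\neq\emptyset$. Let
$$W=\{(y,F)\in E\times Y:\ \text{every } F^r \text{ is } y\text{-stable}\}.$$
The stability condition is linear in $y$, and $G$ acts transitively on $Y$. Hence $W$ is a vector bundle over $Y$, and in particular a smooth irreducible variety. For $S\subseteq E$ write $W_S=W\cap(S\times Y)$.

Let $B\subseteq E$ be an open ball centred at $0$ and containing $x$. Scaling $y$ to $0$ shows that the projection $W_B\to Y$ is a homotopy equivalence. Its composite with
$$j:X\to W_B,\qquad F\mapsto(x,F),$$
is the inclusion $X\subseteq Y$. So it suffices to show that $j^*$ is split surjective.

*Step 1: a rational map to a neighbourhood of $X$.* By (F3), choose an open set $T\subseteq Y$ containing $X$ and a retraction $\rho:T\to X$. The set of $y\in E$ that stabilize some flag outside $T$ is closed, because $Y\setminus T$ is compact. It does not contain $x$. Choose a closed ball $\Omega$ around $x$ disjoint from it. Then the image $K$ of $W_\Omega$ in $Y$ is a compact subset of $T$.

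Take $U$ and $g$ from Lemma 2 and define the morphism
$$f:W_U\to Y,\qquad f(y,F)=g(y)F .$$
The flag $g(y)F$ is stable under $g(y)\,y\,g(y)^{-1}$, so
$$f(W_{U\cap B})\subseteq K. \tag{3}$$
Moreover $f\circ j$ is the action of $g(x)\in\operatorname{Aut}(M)$, which maps $X$ homeomorphically onto itself. Call this homeomorphism $\gamma:X\to X$.

*Step 2: close up the graph.* Let $\Gamma\subseteq W\times Y$ be the Zariski closure of the graph of $f$, with projections $p:\Gamma\to W$ and $q:\Gamma\to Y$. The variety $\Gamma$ is irreducible, of the same dimension as $W$. The map $p$ is proper, and it is an isomorphism over $W_U$.

Put $\Gamma_B=p^{-1}(W_B)$, an open subset of $\Gamma$. The graph of $f$ is a nonempty Zariski open subset of $\Gamma$, so it is dense in the classical topology. Its intersection with $\Gamma_B$ is therefore dense in $\Gamma_B$. Since $K$ is closed, (3) gives $q(\Gamma_B)\subseteq K\subseteq T$. We obtain continuous maps
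$$W_B\xleftarrow{\ \ p\ \ }\Gamma_B\xrightarrow{\ \rho q\ }X ,$$
with $p$ proper.

*Step 3: pull back and push forward.* As $W_B$ is smooth, (F4) lets us define a degree-preserving additive map $\sigma:H^*(X)\to H^*(W_B)$ by
$$\sigma(\alpha)\cap[W_B]=p_*\big((\rho q)^*\alpha\cap[\Gamma_B]\big).$$
Over the open set $W_{U\cap B}$, the map $p$ is an isomorphism and $q\circ p^{-1}=f$. Restricting the formula to this set gives
$$\sigma(\alpha)|_{W_{U\cap B}}=(\rho f)^*\alpha .$$
Since $j(X)\subseteq W_{U\cap B}$, it follows that
$$j^*\sigma(\alpha)=(\rho f j)^*\alpha=\gamma^*\alpha .$$
Thus $\sigma\circ(\gamma^*)^{-1}$ is a right inverse of $j^*$. This proves the first assertion.

By the Schubert decomposition, $H^*(Y)$ is free abelian and concentrated in even degrees. The same then holds for its direct summand $H^*(X)$. Since $X$ is a finite polyhedron, the universal coefficient theorem gives $H^n(X;\mathbf k)\cong H^n(X)\otimes\mathbf k$ for every ring $\mathbf k$. This vanishes for odd $n$. ∎

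**Remark.** The proof applies to any representation of any quiver that satisfies $(*)$. This includes every *rigid* representation, meaning one with $\operatorname{Ext}^1(M,M)=0$, by taking $m=1$.

## 4. The other theorems of [Ma]

### Decomposition of the diagonal

The same graph $\Gamma$ gives [Ma, Theorem 1.5].

**Proposition 3.** *Let $M$ be a rigid representation of any quiver, and suppose $X\ne\emptyset$. Then $X$ is smooth and irreducible, and the class of the diagonal in the Chow ring $A^*(X\times X)$ is a finite sum of exterior products of classes in $A^*(X)$.*

*Proof.* Take $m=1$ in the proof of Lemma 2. Then $g(x)=1$, and (2) reads $g(y)\,y\,g(y)^{-1}=x$ on all of $U$. So $(y,F)\mapsto(y,g(y)F)$ is an isomorphism $W_U\cong U\times X$. Hence $X$ is smooth and irreducible, $f:W_U\to X$ is a smooth morphism with $fj=\mathrm{id}_X$, and $\Gamma\subseteq W\times X$.

The preimages of the Schubert cells of $Y$ form a cellular decomposition of $W$. Therefore the exterior product $A^*(W)\otimes A^*(X)\to A^*(W\times X)$ is surjective [Fu, Example 1.10.2]. Write $[\Gamma]=\sum_k\alpha_k\times\beta_k$. The restriction of $[\Gamma]$ to $W_U\times X$ is $(f\times\mathrm{id})^*[\Delta]$. Pulling back along $j\times\mathrm{id}$ gives $[\Delta]=\sum_k j^*\alpha_k\times\beta_k$. ∎

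### Affine pavings in types A and D

An *affine paving* is a finite ordered partition into affine spaces whose initial unions are closed. We regard the empty variety as paved. The next statement is [Ma, Theorem 1.2]. Here we follow the strategy of [CEFR] and [Ma], but replace the homological algebra in [Ma] by the observation that a surjection induces a surjection on quotients.

**Proposition 4.** *If $Q$ has type $A$ or $D$, then $X$ has an affine paving.*

*Proof. Direct sums.* Let $M=M'\oplus M''$, where $M'=(V',x')$, $M''=(V'',x'')$ and $\operatorname{Ext}^1(M'',M')=0$. A flag $F\in Y$ determines the flag $F'=F\cap V'$ in $V'$ and the image flag $F''$ in $V''$. Partition $Y$ according to the types of $F'$ and $F''$, and order the pieces by decreasing $\sum_r\dim F'^r$. By semicontinuity, initial unions are closed.

Fix the two types, with corresponding varieties $X'\subseteq Y'$ and $X''\subseteq Y''$. For $k=0,1$ let $N^k$ be the vector bundle on $Y'\times Y''$ with fibre
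$$C^k(V'',V')\big/\{\text{maps sending } F''^r \text{ into } F'^r \text{ for all } r\}.$$
The corresponding piece of $Y$ is the total space of $N^0$: the class of $\varphi$ corresponds to the flag
$$F^r=\{(v'+\varphi v'',\,v''):\ v'\in F'^r,\ v''\in F''^r\}.$$
The inverse map is obtained, locally on the piece, by lifting a basis adapted to $F''$ to vectors in the corresponding steps of $F$.

This flag is $x$-stable exactly when $F'\in X'$, $F''\in X''$, and $x'\varphi-\varphi x''$ sends each $F''^r$ into $F'^r$. So the piece of $X$ is the kernel of the bundle map $N^0\to N^1$ over $X'\times X''$ induced by $\varphi\mapsto x'\varphi-\varphi x''$. By (F1) this map is surjective before passing to quotients, hence also after. The piece of $X$ is therefore a vector bundle over $X'\times X''$.

Vector bundles on affine spaces are trivial (Quillen–Suslin), so pavings of all the $X'$ and $X''$ give a paving of $X$. By (F2) and induction, taking $M''=M_1$, we may assume that $M$ is indecomposable.

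*Indecomposables.* Suppose $X\neq\emptyset$. Since $M$ is rigid by (F2), $X$ is irreducible by Proposition 3. In types $A$ and $D$, Gabriel's theorem gives $\dim V(i)\le2$ for all $i$. So $Y$ is a product of projective lines, parametrizing lines $\ell_i\subset V(i)$ at certain vertices $i$.

Each nontrivial stability condition, for an arrow $h:i\to i'$, has one of three forms:

1. one of the lines is prescribed;
2. $\ell_{i'}=x_h\ell_i$, where $x_h$ is invertible;
3. $\ell_i=\ker x_h$ or $\ell_{i'}=\operatorname{im}x_h$, where $x_h$ has rank one.

In case 3, irreducibility forces one alternative to hold on all of $X$, so we may replace the condition by one of form 1. The conditions of form 2 group the vertices into subtrees of $Q$. On each subtree one line determines all the others, and that line is either free or prescribed. Hence $X\cong(\mathbb P^1)^n$ for some $n\ge0$, which has an affine paving. ∎
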